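\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}

\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}

\newcommand{\Kee}{\mathbb{K}}
\newcommand{\Zee}{\mathbb{Z}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fder}{\mathfrak{der}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title[Simple Lie superalgebras in characteristic $2$]{A short proof that simple Lie superalgebras in characteristic $2$ come from simple Lie algebras}
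\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bouarroudj, Lebedev, Leites and Shchepochkina showed that, in characteristic $2$, two constructions applied to simple Lie algebras (queerification and ``method~2'') exhaust the simple finite-dimensional Lie superalgebras. We give a simpler proof, which handles both constructions at once.

The required Lie algebra is any simple quotient of the commutant, parity being ignored. In this quotient, the images of the even and odd parts intersect in an ideal. The zero ideal gives ``method~2'', and the whole algebra gives queerification.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Kee$ is an arbitrary field of characteristic $p=2$. Lie algebras and Lie superalgebras are of finite dimension over $\Kee$, except in subsec.~\ref{Inf}, where this assumption is removed.

\subsection{On the theorem and its known proof}\label{Known}
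In \cite{BLLS}, Bouarroudj, Lebedev, Leites and Shchepochkina reduced the classification of simple Lie superalgebras for $p=2$ to that of simple Lie algebras and their $\Zee/2$-gradings; this is Theorem~\ref{Main} below. Their proof, see \cite[\S4]{BLLS}, is the only one we know of. For a simple Lie superalgebra $\fG$, it runs as follows.

(a) The superalgebra $\fG$ is spanned by the Lie algebra $\fh=[\fG_\od,\fG_\od]\oplus\fG_\od$ and the squares of odd elements.

(b) The algebra $\fh$ has no nontrivial graded ideals, as one sees by adding squares to such an ideal and superizing the result.

(c) By (b), applied to two auxiliary ideals, any nontrivial ideal of $\fh$ is the graph of a bijection $f:\fh_\ev\to\fh_\od$.

(d) The map $f$ satisfies identities that yield the brackets of a queerification.

(e) In this case, $\fh_\ev$ is simple.

(f) Whether $\fh$ is simple or not, the squares in $\fG$ have to be identified with those in the restricted closure of the simple Lie algebra found. In \cite{BLLS}, this is left implicit.

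Steps (c) and (d) recur in \cite[\S2]{KLLS}; for associative algebras, arguments of this kind go back to Wall \cite{W}.

\subsection{On graded-simple algebras and modules}
The idea of recovering a graded-simple object from a simple ungraded quotient is known.

\underline{For algebras}, it underlies the loop realization due to Allison, Berman, Faulkner and Pianzola \cite{ABFP}, who work with the centroid.

\underline{For modules}, Billig and Lau \cite[Th.~1.4]{BL} recover a graded-simple module from the images of its homogeneous components in a simple quotient, which they call a \textit{thin covering}. Our pair $(\fg_+,\fg_-)$ is a covering in this sense, and our map $\Phi$ is an analog of the adjunction map of Elduque and Kochetov \cite[\S3]{EK}.

These papers do not involve squaring. We borrow the idea, but use none of their results.

\subsection{Summary of results}
In \S\ref{Def}, we recall the definitions. In \S\ref{Methods}, we write the two constructions of \cite{BLLS} as one formula.

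In \S\ref{Proof}, we reprove the main theorem of \cite{BLLS}: \textbf{the two constructions yield all simple Lie superalgebras}. From \cite{BLLS} we keep step (a), and the observation that a subspace invariant under an odd $x$ is invariant under $x^2$. Steps (b)--(f) are not needed, because we do not describe the ideals of $\fh$: we divide by a maximal one. Since $\fh$ is perfect, the quotient $\fg$ is simple. A single homomorphism, injective because $\fG$ is simple, identifies brackets and squares together. The two cases separate only at the very end, as the two possibilities for one ideal of $\fg$.

In \S\ref{Ex}, we follow the proof through both families of examples, and add remarks on uniqueness and on infinite dimension.

\section{Squaring and restricted closure}\label{Def}

\subsection{Lie superalgebras}
For $p=2$, a \textit{Lie superalgebra} is a $\Zee/2$-graded Lie algebra $\fG=\fG_\ev\oplus\fG_\od$ with a quadratic map $\fG_\od\to\fG_\ev$, $x\mapsto x^2$, whose polarization is the bracket of odd elements, and such that
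\begin{equation}\label{J}
[x^2,y]=[x,[x,y]]\quad\text{for any }x\in\fG_\od,\ y\in\fG.
\end{equation}
(This agrees with \cite[\S2.2]{BLLS}, where \eqref{J} is imposed for $y$ even and for $y=x$. If $\Kee\neq\Zee/2$, the coefficient of $\lambda$ in $[(x+\lambda y)^2,x+\lambda y]=0$ gives \eqref{J} for all odd $y$; over $\Zee/2$, this has to be an axiom, see \cite[\S3]{KLLS}. Polarizing \eqref{J} gives the Jacobi identity with two or three odd arguments.)

Homomorphisms preserve parity, bracket and squaring. Accordingly, an \textit{ideal} of $\fG$ is a graded ideal of the underlying Lie algebra which is closed under squaring. We call $\fG$ \textit{simple} if $\dim\fG>1$ and its only ideals are $0$ and $\fG$. The \textit{commutant} $[\fG,\fG]$ is the span of the brackets alone. We regard it as a Lie algebra, so its ideals need not be graded.

\subsection{The queer superalgebra of a vector space}
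Let $\Pi$ denote the change of parity. For a vector space $V$, the Lie superalgebra $\fq(V):=\End V\oplus\Pi(\End V)$ has the commutator as the bracket on its even part, and
\begin{equation}\label{q}
[A,\Pi B]=\Pi[A,B],\qquad (\Pi A)^2=A^2,\qquad [\Pi A,\Pi B]=AB+BA=[A,B].
\end{equation}
If $V$ is the space of a Lie algebra $\fg$, we write $\fq(\End\fg)$ instead of $\fq(V)$, in order to distinguish it from the queerification of $\fg$.

\subsection{The restricted closure}
We identify a simple Lie algebra $\fg$ with the ideal $\ad\fg$ of $\fder\,\fg\subset\End\fg$; thus $[D,x]=D(x)$ for $D\in\fder\,\fg$ and $x\in\fg$. The square of a derivation is a derivation. The \textit{restricted closure} $\overline\fg$, i.e., the minimal $2$-envelope of $\fg$ (cf. \cite[Ch.~2, \S5]{SF}), is the smallest Lie subalgebra of $\fder\,\fg$ that contains $\fg$ and is closed under squaring of operators. For $x\in\fg$ and a subspace $U\subset\fg$, set
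\[
x^{[2]}:=(\ad_x)^2,\qquad U^{[2]}:=\Span\{x^{[2]}\mid x\in U\}.
\]
We have $[x^{[2]},D]=[x,[x,D]]\in\fg$ for any $D\in\fder\,\fg$. Therefore
\begin{equation}\label{sub}
\fg+U^{[2]}\text{ is a Lie subalgebra of $\overline\fg$, and its commutant is $\fg$.}
\end{equation}

\section{One formula for the two methods of superization}\label{Methods}

Let $\fg$ be a simple Lie algebra. Both definitions below are from \cite[\S3]{BLLS}.

\subsection{Method 1: generalized queerification}
By \eqref{sub}, the subalgebra of $\overline\fg$ generated by $\fg$ and $\fg^{[2]}$ is $\fg^{\langle1\rangle}=\fg+\fg^{[2]}$. The \textit{generalized queerification} of $\fg$ is $\tilde\fq(\fg):=\fg^{\langle1\rangle}\oplus\Pi(\fg)$ with the operations \eqref{q}.

\subsection{Method 2: superization of a grading}
Let $\gr$ be a $\Zee/2$-grading $\fg=\fg_+\oplus\fg_-$. By \eqref{sub}, the subalgebra of $\overline\fg$ generated by $\fg$ and $\fg_-^{[2]}$ is
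\[
(\fg_++\fg_-^{[2]})\oplus\fg_-.
\]
The sum is direct, and is a grading, since the operators of the first summand preserve $\fg_+$ and $\fg_-$, whereas those of the second one interchange them. The Lie superalgebra $\fs(\fg,\gr)$ is this graded algebra with $x^2:=x^{[2]}$ for $x\in\fg_-$. The trivial grading $\fg_-=0$ is allowed; it gives the purely even superalgebra $\fg$.

\subsection{The common formula}
For any subspaces $\fg_+,\fg_-\subset\fg$, consider the subspace
\begin{equation}\label{S}
\fS(\fg_+,\fg_-):=(\fg_++\fg_-^{[2]})\oplus\Pi(\fg_-)\ \subset\ \fq(\End\fg).
\end{equation}
The two definitions say that, with the operations inherited from $\fq(\End\fg)$,
\begin{equation}\label{two}
\fS(\fg_+,\fg_-)\simeq
\begin{cases}
\tilde\fq(\fg)&\text{if }\fg_+=\fg_-=\fg,\\
\fs(\fg,\gr)&\text{if $\fg=\fg_+\oplus\fg_-$ is a grading $\gr$.}
\end{cases}
\end{equation}
For another relation between the two methods, see \cite[\S3.4]{BLLS}.

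The next statement, also due to \cite{BLLS}, is the converse of the main theorem. It is included for completeness and is not used in \S\ref{Proof}.

\begin{Theorem}\label{Conv}
The Lie superalgebras $\tilde\fq(\fg)$ and $\fs(\fg,\gr)$ are simple.
\end{Theorem}

\begin{proof}
In either case of \eqref{two}, let $I_+\oplus\Pi(I_-)$ be a nonzero ideal of $\fS(\fg_+,\fg_-)$. Then
\[
J_\pm:=[\fg_+,I_\pm]+[\fg_-,I_\mp]\subset I_\pm\cap\fg\subset\fg_\pm.
\]
Hence $J_++J_-=[\fg,I_++I_-]$ is an ideal of $\fg$. It is nonzero since $[D,x]=D(x)$, so it equals $\fg$. It follows that $J_\pm=\fg_\pm$: in the first case because $J_+=J_-$, and in the second because $\fg_+\cap\fg_-=0$. Thus our ideal contains $\fg_+\oplus\Pi(\fg_-)$. Being closed under squaring, it also contains $\fg_-^{[2]}$.
\end{proof}

\section{A simple quotient of the commutant yields the classification}\label{Proof}

Let $\fG$ be a simple Lie superalgebra. Set
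\[
\fh:=[\fG,\fG],\qquad S:=\Span\{x^2\mid x\in\fG_\od\}.
\]
We have $\fh\neq0$, since otherwise any line in $\fG_\ev$ (in $\fG_\od$, if $\fG_\ev=0$) would be an ideal. The graded subspace $\fh+S$ contains all brackets and all squares, so it is an ideal, and hence equals $\fG$:
\begin{equation}\label{span}
\fG_\ev=\fh_\ev+S,\qquad \fG_\od=\fh_\od.
\end{equation}
Let $\fm$ be any maximal proper ideal of the Lie algebra $\fh$, \textbf{graded or not}.

\begin{Lemma}\label{L}
The Lie algebra $\fg:=\fh/\fm$ is simple, and $[\fG,\fm]\subset\fm$.
\end{Lemma}

\begin{proof}
Since $\fG_\od\subset\fh$, identity \eqref{J} gives
\begin{equation}\label{key}
[S,U]\subset[\fh,[\fh,U]]\quad\text{for any subspace }U\subset\fG.
\end{equation}
For $U=\fG$, we get $\fh=[\fh,\fh]+[S,\fG]=[\fh,\fh]$. So $\fg$ is not commutative, and it is simple by maximality of $\fm$. For $U=\fm$, we get $[\fG,\fm]=[\fh,\fm]+[S,\fm]\subset\fm$.
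\end{proof}

\begin{Theorem}\label{Main}
Any simple finite-dimensional Lie superalgebra $\fG$ over a field of characteristic $2$ is isomorphic either to $\tilde\fq(\fg)$ for a simple Lie algebra $\fg$, or to $\fs(\fg,\gr)$ for a simple Lie algebra $\fg$ with a $\Zee/2$-grading $\gr$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{L}, the adjoint action of $\fG$ on $\fh$ descends to an action $\rho:\fG\to\End\fg$ on the simple Lie algebra $\fg=\fh/\fm$. The restriction of $\rho$ to $\fh$ is the projection onto $\fg=\ad\fg$. The map $\rho$ preserves brackets, and $\rho(x^2)=\rho(x)^2$ for $x$ odd by \eqref{J}. In view of \eqref{q}, this means that
\[
\Phi:\fG\longrightarrow\fq(\End\fg),\qquad x_\ev+x_\od\longmapsto\rho(x_\ev)+\Pi\rho(x_\od),
\]
is a homomorphism of Lie superalgebras. It is nonzero, hence injective. Reading off its image from \eqref{span}, we obtain
\[
\fG\simeq\fS(\fg_+,\fg_-),\quad\text{where }\fg_+:=\rho(\fh_\ev),\ \ \fg_-:=\rho(\fh_\od).
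\]
Since $\fh$ is graded and $\rho(\fh)=\fg$, we have
\[
\fg=\fg_++\fg_-,\qquad[\fg_+,\fg_\pm]\subset\fg_\pm,\qquad[\fg_-,\fg_\pm]\subset\fg_\mp.
\]
Therefore $\fg_+\cap\fg_-$ is an ideal of $\fg$. If it is $\fg$, then $\fg_+=\fg_-=\fg$. If it is $0$, then $\fg=\fg_+\oplus\fg_-$ is a grading. These are the two cases of \eqref{two}.
\end{proof}

\section{Examples and complements}\label{Ex}

\subsection{The ideal $\fm$ for each of the two methods}\label{Comm}
The commutants are found from \eqref{sub}.

\underline{For $\fG=\fs(\fg,\gr)$}, the graded Lie algebra $\fh$ is $\fg$ with the grading $\gr$, and $\fm=0$.

\underline{For $\fG=\tilde\fq(\fg)$}, we have $\fh=\fg\oplus\Pi(\fg)$. The map $x+\Pi y\mapsto x+y$ is a homomorphism of $\fh$ onto $\fg$, and we can take its kernel $\{x+\Pi x\mid x\in\fg\}$ for $\fm$. This ideal is commutative and not graded. This is why we look for $\fg$ among the quotients of $\fh$ rather than among its ideals, and why we ignore parity in doing so.

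\begin{Corollary}\label{Uniq}
In Theorem~\ref{Main}, the superalgebra $\fG$ determines the method, and determines $\fg$ (together with $\gr$, for method $2$) up to isomorphism.
\end{Corollary}

\begin{proof}
By subsec.~\ref{Comm}, method 2 occurs exactly when the Lie algebra $[\fG,\fG]$ is simple, and then this graded algebra is $\fg$ with the grading $\gr$. Otherwise, $\fg$ is the even part of $[\fG,\fG]$.
\end{proof}

\subsection{Infinite dimension}\label{Inf}
Finite dimension was used only for the existence of $\fm$. In general, take a homogeneous $a\neq0$ in $\fh$, and let $\fa$ be the ideal of $\fh$ it generates. Then $\fa$ is graded, and $[\fG,\fa]\subset\fa$ by \eqref{key}. The kernel of the action of $\fG$ on the superspace $\fG/\fa$ is an ideal containing $a$, so it is $\fG$; that is, $\fa=\fh$. (This is step (b) of subsec.~\ref{Known}.) Thus an ideal of $\fh$ is proper if and only if it does not contain $a$, and $\fm$ exists by Zorn's lemma. So Theorems \ref{Conv} and \ref{Main} and Corollary~\ref{Uniq} hold in any dimension.

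\section{Related problems}

Two problems discussed in \cite{BLLS} are not addressed here.

1) To turn Theorem~\ref{Main} into a list, one needs the simple Lie algebras for $p=2$ and their $\Zee/2$-gradings; for the gradings of several series, see \cite{KL}. By Corollary~\ref{Uniq}, non-isomorphic data always give non-isomorphic superalgebras.

2) Theorem~\ref{Main} concerns Lie superalgebras over a field. Their deformations with odd parameters require a separate description.

\end{document}
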